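\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Bhat}{\widehat B}
\newcommand{\Phat}{\widehat P}
\newcommand{\va}{\varphi}
\newcommand{\restr}{\mathord{\upharpoonright}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\bEnd}{\mathbf{End}}
\DeclareMathOperator{\bHom}{\mathbf{Hom}}

\title{\sc E-Rings of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ring is an {\sl $E$-ring} if all endomorphisms of its additive group
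are multiplications by ring elements. We show in ZFC that $E$-rings
exist in every infinite cardinality, and that a subring can be
prescribed without raising the cardinality. Let $B$ be a commutative
ring whose additive group is either $\aleph_1$-free, or reduced,
torsion-free and smaller than the continuum. For every
$\lambda\ge|B|$ there are $2^\lambda$ $E$-rings of size $\lambda$ which
contain $B$ as a pure subring and admit no non-zero additive maps to
one another. Below the first $\omega$-Erd\H{o}s cardinal this persists
in all generic extensions. The proof goes through polynomial algebras
with countably many distinguished ideals and needs no prediction
principle. Coding trees by such ideals, we also show that the countable
$E$-rings form a complete coanalytic set. It follows from this coding
that Fuchs' problem of characterizing the rings $R\cong\End R^+$ has no
Borel solution.
\end{abstract}

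\section{Introduction}

Problem 45 in Fuchs' book \cite{F} asks for a characterization of the
rings $R$ that are isomorphic to the endomorphism ring of their own
additive group $R^+$. Schultz \cite{Sc} singled out the case in which
the regular representation is such an isomorphism. These rings are
called $E$-rings, and they are commutative. (Non-commutative solutions
of Fuchs' problem were found much later, see \cite{GHS1}.) They also
occur in topology: by Casacuberta, Rodr\'\i guez and Tai \cite{CRT} the
homotopical localizations of the circle are the spaces $K(R,1)$ with
$R$ an $E$-ring. We are concerned with three basic questions about this
class. Which sizes occur, which rings lie inside an $E$-ring of a given
size, and can the class be characterized at all?

The first two questions have a long history. Faticoni \cite{Fa}
embedded each countable, reduced, torsion-free commutative ring as a
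pure subring in an $E$-ring. Dugas, Mader and Vinsonhaler \cite{DMV}
used Shelah's Black Box to embed commutative rings, under a
cotorsion-freeness hypothesis, in arbitrarily large $E$-rings. Their
method gives sizes of the form $\mu^{\aleph_0}$. Almost free $E$-rings
of size $\aleph_1$ are due to G\"obel, Shelah and Str\"ungmann
\cite{GSS}. The work closest to ours is that of G\"obel, Herden and
Shelah \cite{GHS2}. Using divisibility by infinitely many primes, they
constructed $E$-rings of every infinite size below the first
$\omega$-Erd\H{o}s cardinal $\kappa(\omega)$. These rings are {\em
absolute}, that is, they are still $E$-rings in every generic
extension. By Herden and Shelah \cite{HS} no absolute $E$-ring has size
$\ge\kappa(\omega)$. So the cardinals $\lambda\ge\kappa(\omega)$ with
$\lambda^{\aleph_0}>\lambda$ escape both methods. These results also
leave open whether Faticoni's theorem extends to uncountable rings
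without an increase in size.

Our Main Theorem \ref{main} gives $E$-rings of every infinite size
$\lambda$. They contain a prescribed commutative ring $B$ of size
$\le\lambda$, provided that infinitely many $\Z$-adic integers are
algebraically independent over $B$. This condition holds for all
reduced torsion-free rings of size $<2^{\aleph_0}$ and for all
$\aleph_1$-free rings. Below $\kappa(\omega)$ the $E$-rings are
absolute. A single prime is enough, so that we obtain, for instance,
absolute $p$-local $E$-rings of size $\beth_\omega$. We do not treat
those cotorsion-free rings of size $\ge2^{\aleph_0}$ for which the
independence condition fails.

The work is done in linear algebra. In Section \ref{construction} we
find countably many ideals in a polynomial algebra in $\lambda$
variables such that only the multiplications leave all of them
invariant. The idea is to place a rigid vector space in $M/M^2$ for
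each of infinitely many ideals $M$ generated by variables. In Section
\ref{passing} the ideals are made visible in the additive group by
evaluating their Rees algebra at $\Z$-adic integers. The use of
algebraically independent $\Z$-adic integers to control endomorphisms
goes back to Corner \cite{C1}.

The third question is answered in Section \ref{trees}. Neither the
countable $E$-rings nor the countable solutions of Fuchs' problem form
a Borel class. For indecomposable torsion-free groups a result of this
kind was proved by Riggs \cite{R}.

\section{Rigid vector spaces with distinguished subspaces}

We begin with the known result on which the construction rests. Recall
that $\kappa(\omega)$ is the least cardinal $\kappa$ with
$\kappa\to(\omega)^{<\omega}_2$. If there is no such cardinal, then
`$\lambda<\kappa(\omega)$' is understood to hold for all $\lambda$.

\begin{theorem}\label{rigid}
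Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item {\rm (G\"obel--May \cite{GM})} There is a $\Q$-vector space $V$
of dimension $\lambda$ with subspaces $V_j$ $(j<\omega)$ such that
every linear map $V\to V$ leaving all $V_j$ invariant is a scalar.
\item {\rm (G\"obel--Shelah \cite[Theorem 3.1]{GS})} If
$\lambda<\kappa(\omega)$, then $V$ and the $V_j$ can be chosen so that
they have this property in every generic extension.
\end{enumerate}
\end{theorem}

Both results are proved for free modules over commutative rings, and in
(i) four subspaces are enough. We fix $\lambda$ and $V,V_j$ as in (i),
chosen according to (ii) when $\lambda<\kappa(\omega)$. We also fix a
basis $v_\alpha$ $(\alpha<\lambda)$ of $V$. Rigidity will be used with
coefficients, in the following familiar form.

\begin{lemma}\label{coeff}
Let $C$ be a $\Q$-vector space and let $\theta$ be a linear
endomorphism of $C\otimes V$ leaving all $C\otimes V_j$ invariant. Then
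$\theta=\psi\otimes1$ for a linear map $\psi:C\to C$.
\end{lemma}

\begin{proof}
Choose a basis $(c_\beta)$ of $C$ with coordinate functionals
$c_\beta^*$. For $c\in C$ the map
$v\mapsto(c_\beta^*\otimes1)\theta(c\otimes v)$ leaves all $V_j$
invariant, so it is a scalar $r_\beta(c)$. Evaluation at one non-zero
$v$ shows that $r_\beta(c)=0$ for almost all $\beta$. Put
$\psi(c)=\sum_\beta r_\beta(c)c_\beta$.
\end{proof}

\section{The main construction}\label{construction}

The rings and algebras in our constructions are commutative with
$1\ne0$, and maps are written on the left. An {\em algebra with
distinguished ideals} is a system $\bA=(A,I_i:i<\omega)$ consisting of
a $\Q$-algebra $A$ and ideals $I_i$ of $A$. If $\bA'=(A,J_i:i<\omega)$
is a second system on the same algebra, we put
$$\bHom(\bA,\bA')=\{\va\in\End_\Q A:\ \va(I_i)\subseteq J_i
\text{ for all } i<\omega\}$$
and $\bEnd\bA=\bHom(\bA,\bA)$. These maps are only required to be
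$\Q$-linear. We identify $a\in A$ with multiplication by $a$, so that
$A\subseteq\bEnd\bA$.

\begin{theorem}\label{ideals}
Let $K$ be a $\Q$-algebra with $|K|\le\lambda$, and let $A=K[X]$ be the
polynomial algebra in $\lambda$ variables. There is a system
$\bA=(A,I_i:i<\omega)$ with $\bEnd\bA=A$. If $\lambda<\kappa(\omega)$,
this equation holds in every generic extension.
\end{theorem}

We first define the ideals. Arrange the variables in $\omega$ layers,
$X=\{x_{n\alpha}:n<\omega,\ \alpha<\lambda\}$, and let
$$A_n=K[x_{m\alpha}:m<n,\ \alpha<\lambda],\qquad
C_n=K[x_{m\alpha}:m\ne n,\ \alpha<\lambda],\qquad
M_n=\sum_{\alpha<\lambda}Ax_{n\alpha}.$$
Then $A=\bigcup_nA_n$, $A_n\subseteq C_n$ and $A=C_n\oplus M_n$. We
identify
\begin{equation}\label{conormal}
M_n/M_n^2=C_n\otimes V \quad\text{by}\quad
cx_{n\alpha}+M_n^2=c\otimes v_\alpha\quad(c\in C_n).
\end{equation}
For a $C_n$-submodule $N$ of $C_n\otimes V$ let $[N]_n$ be its preimage
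in $M_n$. This is an ideal of $A$, because $A$ acts on $M_n/M_n^2$
through $A/M_n\cong C_n$.

Fix $n$. As $|A_n|\le\lambda$, we can choose ordinals
$\alpha(b),\beta(b)<\lambda$ for $b\in A_n$, all of them distinct. Put
$$N_n=\bigoplus_{b\in A_n}C_n\,
(1\otimes v_{\alpha(b)}-b\otimes v_{\beta(b)}).$$
Recording multiplications by their graphs in this way is a standard
device for modules with distinguished submodules, see \cite{C2}.
Finally let $s_n=x_{n0}$. The distinguished ideals of $\bA$ are the
following, in any enumeration.
\begin{enumerate}
\item[(a)] $M_n$, $M_n^2$ and $[C_n\otimes V_j]_n$ for $n,j<\omega$;
\item[(b)] $[N_n]_n$ for $n<\omega$;
\item[(c)] $(s_n-q)A$ for $n,q<\omega$.
\end{enumerate}
The next lemma describes what a single layer tells us about an
endomorphism.

\begin{lemma}\label{layer}
Let $\va\in\bEnd\bA$ and $n<\omega$. There is a $\Q$-linear map
$\psi_n:C_n\to C_n$ with the following properties.
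\begin{enumerate}
\item $\va$ induces $\psi_n\otimes1$ on $M_n/M_n^2$.
\item $\psi_n(b)=b\,\psi_n(1)$ for all $b\in A_n$.
\item $\va(c)\equiv\psi_n(c)\pmod{M_n}$ for all $c\in C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), $\va$ induces a linear endomorphism of $C_n\otimes V$ which
leaves all $C_n\otimes V_j$ invariant. Lemma \ref{coeff} provides
$\psi_n$ with (i).

Let $b\in A_n$. By (b) and (i),
$$\psi_n(1)\otimes v_{\alpha(b)}-\psi_n(b)\otimes v_{\beta(b)}\in N_n.$$
The summands of $N_n$ involve disjoint pairs of basis elements of $V$.
Hence this element equals
$c\otimes v_{\alpha(b)}-cb\otimes v_{\beta(b)}$ for some $c\in C_n$.
Comparing coefficients gives (ii).

For (iii) we first show that
\begin{equation}\label{commute}
\va(s_na)=s_n\va(a)\quad\text{for all } a\in A.
\end{equation}
For each $q<\omega$ we have, by (c),
$$\va(s_na)-s_n\va(a)=\va\bigl((s_n-q)a\bigr)-(s_n-q)\va(a)
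\in(s_n-q)A.$$
View the left side as a polynomial in $s_n$. Its coefficients lie in a
$\Q$-vector space and it vanishes at all $q<\omega$, so it is zero.
This proves (\ref{commute}).

Now let $c\in C_n$ and write $\va(c)=c'+m$ with $c'\in C_n$ and
$m\in M_n$. By (\ref{commute}) we get
$\va(cs_n)=c's_n+ms_n\equiv c's_n\pmod{M_n^2}$. In view of
(\ref{conormal}) and (i) this says
$\psi_n(c)\otimes v_0=c'\otimes v_0$. Thus $c'=\psi_n(c)$, which is
(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}]
Let $\va\in\bEnd\bA$ and $a\in A$. Choose $n$ so large that $a$,
$\va(a)$ and $\va(1)$ belong to $A_n$. Since $C_n\cap M_n=0$, Lemma
\ref{layer}(iii) gives $\va(a)=\psi_n(a)$ and $\va(1)=\psi_n(1)$. By
Lemma \ref{layer}(ii), $\va(a)=a\va(1)$.

If $\lambda<\kappa(\omega)$, then Lemma \ref{coeff} is available for
the same $V$ and $V_j$ in any generic extension. The rest of the
argument uses only the definition of the ideals, so it can be repeated
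there.
\end{proof}

\section{Fully rigid systems of ideals}

One more ideal in each layer produces $2^\lambda$ systems with the
smallest possible sets of homomorphisms between them. As in
\cite[Section 4]{GS}, we use the coordinate subspaces
$$V(U)=\bigoplus_{\alpha\in U}\Q v_\alpha\qquad(U\subseteq\lambda).$$
Let $\bA_U$ be obtained from $\bA$ by adding the ideals
$[C_n\otimes V(U)]_n$ $(n<\omega)$. The places of the ideals in the
enumeration are chosen independently of $U$.

\begin{theorem}\label{fully}
For all $U,W\subseteq\lambda$,
$$\bHom(\bA_U,\bA_W)=\begin{cases}
A&\text{if } U\subseteq W,\\
0&\text{if } U\not\subseteq W.
\end{cases}$$
If $\lambda<\kappa(\omega)$, this holds in every generic extension.
\end{theorem}

\begin{proof}
By Theorem \ref{ideals} the left side is contained in $A$, and equality
is clear for $U\subseteq W$. Suppose that $\alpha\in U\setminus W$ and
that $a\in A$ belongs to $\bHom(\bA_U,\bA_W)$. Choose $n$ with
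$a\in A_n$. Then $ax_{n\alpha}\in[C_n\otimes V(W)]_n$, that is,
$a\otimes v_\alpha\in C_n\otimes V(W)$. Hence $a=0$.
\end{proof}

\section{Passing to $E$-rings}\label{passing}

Let $B$ be a ring whose additive group is torsion-free and reduced, so
that $\bigcap_{n\ge1}nB=0$. Its $\Z$-adic completion
$\Bhat=\varprojlim B/nB$ is an algebra over $\Zhat=\prod_pJ_p$, where
$J_p$ is the ring of $p$-adic integers. The group $\Bhat$ is
torsion-free and reduced, $B$ is pure in $\Bhat$, and $\Bhat/B$ is
divisible.

For a sequence $\pi_i\in\Zhat$ $(i<\omega)$ we write
$\pi^\mu=\prod_i\pi_i^{\mu_i}$, where $\mu$ runs through the sequences
of natural numbers with finite support. We call $B$ {\em admissible} if
it is torsion-free and reduced, and if there is a sequence $(\pi_i)$
which is {\em independent over $B$}. By this we mean that a finite sum
$\sum_\mu b_\mu\pi^\mu$ with $b_\mu\in B$ vanishes in $\Bhat$ only if
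all $b_\mu$ are zero. Recall that a group is $\aleph_1$-free if its
countable subgroups are free.

\begin{lemma}\label{adm}
\begin{enumerate}
\item Every reduced torsion-free ring $B$ with $|B|<2^{\aleph_0}$ is
admissible.
\item Every ring $B$ with $\aleph_1$-free additive group is admissible.
Indeed, any sequence independent over $\Z$ is independent over $B$.
\item If $B$ is admissible, then so is every polynomial ring $B[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\Bhat=\prod_p\Bhat_p$, where the $p$-adic completion
$\Bhat_p$ is a torsion-free $J_p$-module. Embed $\Bhat_p$ in a vector
space over the $p$-adic field $\Q_p$ and choose a basis of this space.
The coordinates of the images of all elements of $B$ generate a
subfield of $\Q_p$ of size $<2^{\aleph_0}$. So there are
$\pi_{ip}\in J_p$ $(i<\omega)$ algebraically independent over this
subfield. Put $\pi_i=(\pi_{ip})_p$. If $\sum_\mu b_\mu\pi^\mu=0$, then
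taking coordinates shows that each $b_\mu$ has image zero in each
$\Bhat_p$. Hence $b_\mu=0$.

(ii) The group $B$ is torsion-free and has no subgroup $\Q$, so it is
reduced. The coefficients of a relation $\sum_\mu b_\mu\pi^\mu=0$ lie
in a pure subgroup $F$ of finite rank, which is free. By purity
$\widehat F=\Zhat\otimes F$ embeds in $\Bhat$. Now take coordinates
with respect to a basis of $F$. A sequence independent over $\Z$ exists
by (i).

(iii) The group $B[X]$ is a direct sum of copies of $B$. The
projections onto these copies extend to $\Zhat$-linear maps of the
completions, and we apply them to a given relation.
\end{proof}

Now let $P$ be an admissible ring with a fixed independent sequence
$(\pi_i)$, and let $A=\Q\otimes P$. The subring $A[\pi_i:i<\omega]$ of
$\Q\otimes\Phat$ is a polynomial ring over $A$. Given a system
$\bA=(A,I_i:i<\omega)$, write $I^\mu=\prod_iI_i^{\mu_i}$, where
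$I^0=A$, and define
\begin{equation}\label{rees}
R(\bA)=\Phat\cap\bigoplus_\mu I^\mu\pi^\mu.
\end{equation}
The direct sum is a $\Q$-subalgebra of $\Q\otimes\Phat$. Therefore
$R(\bA)$ is a pure subring of $\Phat$. It contains $P$ and has the same
cardinality as $P$.

\begin{lemma}\label{transfer}
Let $\bA=(A,I_i:i<\omega)$ and $\bA'=(A,J_i:i<\omega)$ be two systems
on $A=\Q\otimes P$, and let $h:R(\bA)\to R(\bA')$ be additive.
\begin{enumerate}
\item If $\bHom(\bA,\bA')\subseteq A$, then $h(r)=r\,h(1)$ for all
$r\in R(\bA)$.
\item If $\bHom(\bA,\bA')=0$, then $h=0$.
\end{enumerate}
Both implications remain valid, for the same rings, in every generic
extension.
\end{lemma}

\begin{proof}
Put $R=R(\bA)$. For $a\in P$ there is a unique finite expansion
$$h(a)=\sum_\mu\va_\mu(a)\pi^\mu\quad\text{with }\va_\mu(a)\in A.$$
The maps $\va_\mu$ are additive and extend to $\Q$-linear endomorphisms
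of $A$. We claim that $\va_\mu\in\bHom(\bA,\bA')$.

Let $a\in P\cap I_i$. Then $\pi_ia\in R$. Given $n\ge1$, choose
$k\in\Z$ with $\pi_i-k\in n\Zhat$. By purity
$\pi_ia-ka\in n\Phat\cap R=nR$, and so
$$h(\pi_ia)-\pi_ih(a)=h(\pi_ia-ka)-(\pi_i-k)h(a)\in n\Phat.$$
As $n$ was arbitrary, $\pi_ih(a)=h(\pi_ia)\in R(\bA')$. The coefficient
of $\pi_i\pi^\mu$ in this element is $\va_\mu(a)$. By (\ref{rees}) it
lies in $J_iJ^\mu\subseteq J_i$. Since $P\cap I_i$ spans $I_i$ over
$\Q$, the claim follows.

In case (i) we obtain $\va_\mu(a)=a\va_\mu(1)$ for all $\mu$, hence
$h(a)=a\,h(1)$ for $a\in P$. The additive map
$r\mapsto h(r)-r\,h(1)$ from $R$ to $\Phat$ thus factors through $R/P$.
This group is divisible, because $R$ is pure in $\Phat$ and $\Phat/P$
is divisible. Since $\Phat$ is reduced, the map is zero. In case (ii)
we have in addition $h(1)=0$.

In a generic extension we keep the rings $\Zhat$, $\Phat$, $R(\bA)$ and
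$R(\bA')$ of the ground model. The argument did not use completeness.
It used purity, divisibility of $\Phat/P$ and $\Zhat/\Z$, the equation
$\bigcap_nn\Phat=0$ and the independence of the $\pi_i$. All of these
are preserved.
\end{proof}

\begin{mtheorem}\label{main}
Let $B$ be an admissible ring and let $\lambda\ge|B|$ be any cardinal.
There are rings $R_U$ $(U\subseteq\lambda)$ with the following
properties.
\begin{enumerate}
\item $R_U$ has size $\lambda$ and contains $B$ as a pure subring. If
$U\subseteq W$, then $R_U$ is a subring of $R_W$.
\item With $R_W$ acting by multiplication,
$$\Hom_\Z(R_U,R_W)=\begin{cases}
R_W&\text{if } U\subseteq W,\\
0&\text{if } U\not\subseteq W.
\end{cases}$$
In particular every $R_U$ is an $E$-ring.
\item If $\lambda<\kappa(\omega)$, then {\rm (ii)} holds in every
generic extension.
\item If $B$ is a domain, or an algebra over a subring of $\Q$, then so
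is $R_U$.
\end{enumerate}
\end{mtheorem}

\begin{proof}
As $B$ contains $\Z$, the cardinal $\lambda$ is infinite. Let $P=B[X]$
with $|X|=\lambda$. This ring is admissible by Lemma \ref{adm}(iii),
and $\Q\otimes P=K[X]$ for $K=\Q\otimes B$. Take the systems $\bA_U$ of
Theorem \ref{fully} and put $R_U=R(\bA_U)$. Then (i) follows from
(\ref{rees}), since $B$ is pure in $P$ and $P$ is pure in $\Phat$.
Statements (ii) and (iii) follow from Theorem \ref{fully} and Lemma
\ref{transfer}.

The ring $R_U$ lies in a polynomial ring over $K$, so it is a domain if
$B$ is. Any integer which is invertible in $B$ is invertible in $R_U$.
This gives (iv).
\end{proof}

There are $2^\lambda$ pairwise incomparable subsets of $\lambda$. With
Lemma \ref{adm} we therefore obtain the result stated in the abstract.

\begin{corollary}\label{sizes}
Let $B$ be a commutative ring whose additive group is $\aleph_1$-free,
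or is reduced, torsion-free and of size $<2^{\aleph_0}$. For every
cardinal $\lambda\ge|B|$ there are $2^\lambda$ $E$-rings of size
$\lambda$ containing $B$ as a pure subring, with no non-zero additive
maps between distinct members. In particular $B$ is a pure subring of
an $E$-ring of size $|B|$.
\end{corollary}

Taking $B=\Z$ or $B=\Z_{(p)}$, we see that every infinite cardinal is
the size of an $E$-ring, and even of a $p$-local $E$-ring which is a
domain. Combining the Main Theorem with the upper bound of \cite{HS}
settles the absolute version of the embedding problem as well.

\begin{corollary}
For an admissible ring $B$ and a cardinal $\lambda\ge|B|$ the following
are equivalent.
\begin{enumerate}
\item $B$ is a pure subring of an absolute $E$-ring of size $\lambda$.
\item $\lambda<\kappa(\omega)$.
\end{enumerate}
\end{corollary}

\section{Trees and countable $E$-rings}\label{trees}

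We return to the question of characterization. The ring structures on
the set $\omega$ form a standard Borel space. Here a {\em tree} is a
non-empty subset of ${}^{\omega>}\omega$ closed under initial segments.
It is {\em well-founded} if it has no infinite branch. The well-founded
trees form a complete coanalytic set, see \cite[Theorem 27.1]{K}.

\begin{theorem}\label{complete}
There is a Borel map assigning to each tree $T$ a countable, reduced,
torsion-free commutative ring $S_T$ such that
\begin{enumerate}
\item if $T$ is well-founded, then $S_T$ is an $E$-ring;
\item otherwise $\End S_T^+$ has size $2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

We code the levels and edges of a tree by subspaces, and we follow
supports from one level to the next, as is done in
\cite[Section 3]{GS}. In addition we attach an infinite path to the
root. It can be folded into the tree just when there is a branch.

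Let $F_T$ be the free abelian group on symbols $e_\nu$
$(\emptyset\ne\nu\in T)$ and $f_k$ $(1\le k<\omega)$. Make
$$P_T=\Z[s]\oplus F_T$$
into a ring by $sF_T=F_TF_T=0$. We put $e_\emptyset=f_0=s$, and
$e_\nu=0$ for $\nu\notin T$. Then
$$A_T=\Q\otimes P_T=\Q\oplus V_T\oplus s^2\Q[s]
\quad\text{with}\quad V_T=\Q s\oplus\Q F_T.$$
For every subspace $Y\subseteq V_T$ the sum $Y\oplus s^2\Q[s]$ is an
ideal of $A_T$. Let $L_k$ be spanned by $f_k$ and the $e_\nu$ with
$\nu\in T$ of length $k$. Thus $L_0=\Q s$ and $V_T=\bigoplus_kL_k$.
Define linear maps $\rho:L_{k+1}\to L_k$ by
$$\rho(f_{k+1})=f_k,\qquad\rho(e_\nu)=e_{\nu\restr k}
\quad(\nu\in T\text{ of length }k+1),$$
and let $D_k=\{u-\rho(u):u\in L_{k+1}\}$. The system $\bA_T$ on $A_T$
has the following distinguished ideals, enumerated independently of
$T$.
\begin{enumerate}
\item[(d)] $(s-q)A_T$ for $q<\omega$;
\item[(e)] $Y\oplus s^2\Q[s]$, where $Y$ is one of $0$, $V_T$, $L_k$,
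$D_k$ $(k<\omega)$ or $\Q e_\nu$ $(\nu\in{}^{\omega>}\omega)$.
\end{enumerate}

\begin{lemma}\label{wf}
If $T$ is well-founded, then $\bEnd\bA_T=A_T$.
\end{lemma}

\begin{proof}
Let $\va\in\bEnd\bA_T$. After subtracting a multiplication we may
assume $\va(1)=0$, and we must show $\va=0$. We have $sA_T=s\Q[s]$, and
$(s-q)A_T=(s-q)\Q[s]\oplus\Q F_T$ for $q\ge1$. Hence
$$\bigcap_{q\ge1}(s-q)A_T=\Q F_T\quad\text{and}\quad
\bigcap_{q\ge0}(s-q)A_T=0.$$
The first equation gives $\va(\Q F_T)\subseteq\Q F_T$. For $k\ge1$ we
have $\va(s^k)=\va(s^k-q^k)\in(s-q)A_T$ for all $q$, so the second
equation gives $\va(\Q[s])=0$. In particular $V_T$ is invariant under
$\va$. By (e) so are all $L_k$, $D_k$ and $\Q e_\nu$. For
$u\in L_{k+1}$ it follows from $\va(u)-\va(\rho u)\in D_k$ that
\begin{equation}\label{rho}
\va(\rho u)=\rho\,\va(u).
\end{equation}

Let $\nu\in T$ have length $k$ and write $\va(e_\nu)=re_\nu$. Applying
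$\rho$ $k$ times, we get $rs=\va(s)=0$ from (\ref{rho}). Thus $\va$
kills all $e_\nu$.

For $k\ge1$ write $\va(f_k)=c_kf_k+w_k$, where $c_k\in\Q$ and $w_k$ is
a linear combination of the $e_\nu$ of length $k$. By (\ref{rho}),
$$c_{k+1}=c_k\quad\text{and}\quad\rho(w_{k+1})=w_k.$$
So every node in the support of $w_k$ has an immediate successor in the
support of $w_{k+1}$. If some $w_k$ were non-zero, we would obtain an
infinite branch of $T$. Hence all $w_k$ vanish. Finally
$c_1s=\rho\,\va(f_1)=\va(s)=0$, so all $c_k$ vanish too. Thus $\va=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Fix a sequence $(\pi_i)$ independent over $\Z$. By Lemma \ref{adm}(ii)
it is independent over every $P_T$. So (\ref{rees}) defines countable,
reduced, torsion-free rings $R_T=R(\bA_T)$. If $T$ is well-founded,
then $R_T$ is an $E$-ring by Lemmas \ref{wf} and \ref{transfer}.

Suppose that $\eta$ is an infinite branch of $T$. Define a ring
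endomorphism $\gamma_\eta$ of $P_T$ by fixing $s$ and all $e_\nu$ and
sending $f_k$ to $e_{\eta\restr k}$. Its extension to $A_T$ preserves
each $L_k$ and commutes with $\rho$. Hence it maps each of the ideals
(d), (e) into itself. By continuity $\gamma_\eta$ extends to a
$\Zhat$-algebra endomorphism of $\Phat_T$, and by (\ref{rees}) this
extension maps $R_T$ into $R_T$. Distinct branches give distinct
endomorphisms of $R_T$.

Let $T^*$ consist of all sequences $(2n_i+\varepsilon_i)_{i<k}$ with
$(n_i)_{i<k}\in T$ and $\varepsilon_i\in\{0,1\}$. The tree $T^*$ is
well-founded if $T$ is, and has $2^{\aleph_0}$ branches otherwise. So
$S_T=R_{T^*}$ satisfies (i) and (ii).

It remains to code these rings in a Borel way. Let
$\Omega={}^{\omega>}\omega$. Each $P_T$ is a subring and an additive
direct summand of $P_\Omega$, so each $R_T$ is a subring of the fixed
countable ring $R_\Omega$. Every distinguished ideal of $\bA_T$ is the
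directed union of the corresponding ideals of the $\bA_{T'}$, where
$T'$ runs through the finite subtrees of $T$. Hence
$R_T=\bigcup_{T'}R_{T'}$, and for each $r\in R_\Omega$ the set
$\{T:r\in R_T\}$ is open. Fix an enumeration of $R_\Omega$ and list the
elements of $R_T$ in the induced order. This turns $R_T$ into a ring
structure on $\omega$ which is a Borel function of $T$. As
$T\mapsto T^*$ is continuous, the proof is complete.
\end{proof}

\begin{corollary}\label{fuchs}
The countable $E$-rings form a complete coanalytic set. The set of
countable rings $R$ with $R\cong\End R^+$ is not analytic, hence not
Borel. In particular neither class is axiomatized among the countable
rings by a sentence of $L_{\omega_1\omega}$.
\end{corollary}

\begin{proof}
A ring on $\omega$ is an $E$-ring if and only if every additive map
$h:\omega\to\omega$ satisfies $h(r)=r\,h(1)$ for all $r$. This
condition is coanalytic. By Theorem \ref{complete} the preimage of
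either class under $T\mapsto S_T$ is the set of well-founded trees,
which is complete coanalytic and therefore not analytic. The models on
$\omega$ of a sentence of $L_{\omega_1\omega}$ form a Borel set, see
\cite[Section 16.C]{K}.
\end{proof}

\end{document}
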